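# Trivializing torsors over fields with commuting automorphisms and derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider fields of characteristic zero with any finite number of commuting automorphisms and derivations. We determine when every torsor for every linear difference-differential algebraic group becomes trivial on a finite index subgroup of the automorphisms, and we prove that fields with this property always exist. With two or more automorphisms, adjoining solutions meets an obstruction, so we construct these fields from Hahn series. We also prove a difference analog of Steinberg's theorem for connected groups.

## 1. Introduction

A basic problem of Galois cohomology is to describe the fields over which all torsors of a given kind have a rational point. For connected linear algebraic groups over perfect fields, the answer is Steinberg's theorem [St]. For linear differential algebraic groups with one derivation, it was found by Pillay [Pi]. Chatzidakis and Pillay [CP] showed that his criterion fails both for several derivations and for one automorphism. Minchenko and Ovchinnikov [MO] gave the correct criterion for several derivations, and Bachmayr and Wibmer gave it for one endomorphism $\sigma$. In the latter case one has to admit *periodic* points, which are only compatible with some power of $\sigma$.

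**Theorem 1.1** ([BW]). *Let $(k,\sigma)$ be a difference field of characteristic zero. All torsors for linear difference algebraic groups over $k$ have periodic points if and only if $k$ is algebraically closed and the torsors $\sigma(Y)=AY$ and $y^{\alpha_0}\sigma(y)^{\alpha_1}\cdots\sigma^n(y)^{\alpha_n}=a$ have periodic points.*

We treat arbitrary finite families of commuting automorphisms and derivations. Fix $d,m\ge0$, a free abelian group $\Gamma=\langle\sigma_1,\dots,\sigma_d\rangle$ and a set $\Pi=\{\delta_1,\dots,\delta_m\}$. A *$\Pi\Gamma$-field* is a field $k$ on which the $\sigma_i$ act as automorphisms and the $\delta_j$ as derivations, all commuting. We write $k^\Pi$ for the common kernel of the $\delta_j$, and $k[\Pi,\Gamma]$ for the ring of linear difference-differential operators. A point of a torsor is *periodic* if it is compatible with $\Pi$ and with a finite index subgroup of $\Gamma$. The remaining definitions are in Section 2.

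**Theorem 1.2.** *The following are equivalent for a $\Pi\Gamma$-field $k$ of characteristic zero.*

- **(P1)** *Every torsor for every linear $\Pi\Gamma$-algebraic group over $k$ has a periodic point.*
- **(P2)** *For every such group $G$, the limit $\varinjlim H^1_{\Pi\Gamma'}(k,G)$ over the finite index subgroups $\Gamma'\le\Gamma$ is trivial.*
- **(P3)** *The following four conditions hold.*
  - (a) *$k$ is algebraically closed.*
  - (b) *For every admissible pair $(\mathcal D,\Delta)$, every $(\mathcal D,\Delta)$-module has a basis that is killed by $\mathcal D$ and fixed by a finite index subgroup of $\Delta$.*
  - (c) *$(k^\Pi)^\times\otimes\mathbb Q$ is an injective $\mathbb Q\Gamma$-module.*
  - (d) *$k$ is an injective $k[\Pi,\Gamma]$-module.*

Condition (b) asks for periodic fundamental matrices of integrable linear systems in some of the operators. By Baer's criterion, (c) says that consistent multiplicative systems over $k^\Pi$ are solvable up to roots of unity, and (d) says that consistent inhomogeneous linear systems are solvable. Theorem 1.2 contains the criteria of [Pi], [MO] and [BW], and its proof uses none of them.

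For one automorphism, every difference closed field satisfies (P1) [BW, Section 6]. For $d\ge2$ it is not clear that *any* field does. Commuting automorphisms need not extend to commuting automorphisms of the algebraic closure [Be], and by a theorem of Hrushovski there is no model companion (see [BK]). Thus (a) conflicts with the adjunction of solutions. Indeed, Example 6.2 gives an algebraically closed $\mathbb Z^2$-field with no extension satisfying (P1). Our main result is that the conditions can nevertheless be met.

**Theorem 1.3.** *For all $d,m\ge0$ there is a $\Pi\Gamma$-field satisfying (P1). Given a field $C_0$ of characteristic zero, it can be chosen to contain $C_0(x_1,\dots,x_d,t_1,\dots,t_m)$, where $\sigma_i$ is the shift $x_i\mapsto x_i+1$ and $\delta_j=\partial/\partial t_j$.*

The construction starts from a differentially closed field $(U,\partial_1,\dots,\partial_d)$ and lets $\sigma_i=\exp(\varepsilon\partial_i)$ act on $U((\varepsilon^{\mathbb Q}))$. For $m=0$, one further Hahn extension suffices.

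For connected groups one can ask for actual triviality, without shrinking $\Gamma$ and without assuming $k$ algebraically closed. We obtain the following analog of Steinberg's theorem, which seems to be new also for $d=1$.

**Theorem 1.4.** *Let $m=0$ and let $k$ be a $\Gamma$-field of characteristic zero. All torsors for connected linear $\Gamma$-algebraic groups are trivial if and only if*

1. *all torsors for connected commutative linear $\Gamma$-algebraic groups are trivial, and*
2. *every finite-dimensional semilinear representation over $k$ of a subgroup of $\Gamma$ has an invariant basis.*

The proof of Theorem 1.2 follows the inductive strategy of [Pi], [MO] and [BW]. However, we decompose an ambient algebraic group, so we need no Jordan–Hölder theory for difference algebraic groups. (That theory has recently been extended to several operators by McGrath [Mc].) Several ideas in Section 6 have earlier sources. These are Scanlon's operator $(\sigma-1)/\varepsilon$ [Sc], the Hensel lemmas for operators in [Sc], [BMS] and [Ku], Gröbner bases over valued fields [CM], and the twisted Taylor morphism of León Sánchez and Tressl [LT].

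Section 2 fixes the notation and Section 3 contains the induction principle. Theorem 1.2 is proved in Sections 4 and 5, Theorem 1.3 in Section 6, and Theorem 1.4 in Section 7.

## 2. Basic definitions and constructions

**Throughout, all fields have characteristic zero, $k$ is a $\Pi\Gamma$-field and $C=k^\Pi$.** We write $\mu$ for the group of roots of unity.

The ring $k[\Pi,\Gamma]$ has the left $k$-basis $\delta^\alpha\gamma$ and is Noetherian. Let $k\Pi$ be the $k$-span of $\Pi$ in this ring. A pair $(\mathcal D,\Delta)$ is *admissible* if $\Delta$ is a subgroup of $\Gamma$ and $\mathcal D\subseteq k\Pi$ is a subspace closed under commutators and under conjugation by $\Delta$. Let $k[\mathcal D,\Delta]$ be the subring generated by $k$, $\mathcal D$ and $\Delta$. A *$(\mathcal D,\Delta)$-module* is a left $k[\mathcal D,\Delta]$-module of finite dimension over $k$.

A *$\Pi\Gamma$-scheme* $X$ is the spectrum of a $k$-algebra $k\{X\}$ to which the commuting operators have been extended. A *(linear) $\Pi\Gamma$-algebraic group* is a group object $G$ such that $k\{G\}$ is generated by finitely many elements and their images under the operators. A *$G$-torsor* is a nonempty $\Pi\Gamma$-scheme $X$ with a right action such that $X\times G\to X\times X$ is an isomorphism. We denote the coaction by $\rho$ and the pointed set of isomorphism classes of torsors by $H^1_{\Pi\Gamma}(k,G)$.

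For $\Gamma'\le\Gamma$, a *$\Gamma'$-point* of $X$ is a $k$-algebra map $k\{X\}\to k$ that commutes with $\Pi$ and $\Gamma'$. It is *periodic* if $\Gamma'$ has finite index. A torsor is trivial exactly when it has a $\Gamma$-point.

We use the following standard facts about affine group schemes [Wa]. A commutative Hopf algebra over $k$ is reduced and is the union of its finitely generated Hopf subalgebras. It is faithfully flat over each Hopf subalgebra, and Hopf subalgebras correspond bijectively to normal subgroups. If $k\{H\}\subseteq k\{G\}$ corresponds to $N$, then $\rho^{-1}(k\{X\}\otimes k\{H\})$ is the coordinate ring of an $H$-torsor $X/N$, and $X\to X/N$ is an $N$-torsor. Every operator preserving $k\{H\}$ preserves this ring.

Let $\mathcal G$ be a linear algebraic group over $k$. We say that $G$ *lies in* $\mathcal G$ if there is a Hopf algebra map $k[\mathcal G]\to k\{G\}$ whose image generates $k\{G\}$ under the operators. If this map is injective, $G$ is *dense in* $\mathcal G$. Every $G$ is dense in some $\mathcal G$.

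Call $G$ a *vector group* if $k\{G\}$ is generated by primitive elements. Then $k\{G\}=\operatorname{Sym}M$, where $M$ is the $k[\Pi,\Gamma]$-module of all primitive elements.

**Lemma 2.1.** *The torsors for a vector group correspond to the extensions $0\to k\to E\to M\to0$ of $k[\Pi,\Gamma]$-modules. Their $\Gamma'$-points are the $k[\Pi,\Gamma']$-linear retractions $E\to k$.*

*Proof.* An extension defines the torsor $\operatorname{Spec}\bigl(\operatorname{Sym}(E)/(1_E-1)\bigr)$, where $1_E$ is the image of $1\in k$. Conversely, given $X$, put
$$E=\{f\in k\{X\}:\rho(f)-f\otimes1\in1\otimes M\}.$$
We must check that $E$ is an extension of $M$ by $k$ and recovers $X$. For this we may forget the operators and extend scalars so that $X=G$. Then $E=k\oplus M$. ∎

For a finitely generated $\mathbb Z\Gamma$-module $M$, let $D(M)$ be the spectrum of the group algebra $k[M]$, with $\Pi$ killing $M$.

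**Lemma 2.2.** *An extension $1\to C^\times\to E\to M\to1$ of $\mathbb Z\Gamma$-modules defines a $D(M)$-torsor whose $\Gamma'$-points are the $\Gamma'$-equivariant retractions $E\to C^\times$. If (P3)(b) holds, every $D(M)$-torsor arises in this way.*

*Proof.* The torsor has coordinate ring $k[E]\otimes_{k[C^\times]}k$, with $\Pi$ killing $E$. Conversely, the coordinate ring of a $D(M)$-torsor is $M$-graded, and each graded piece is a $\Pi$-stable line spanned by a unit. By (b) for the pair $(k\Pi,1)$, each line contains a nonzero element killed by $\Pi$. These elements form the required group $E$. ∎

**Lemma 2.3.** *Let $G$ be dense in $\mathcal G$. Let $k[G_r]\subseteq k\{G\}$ be generated by the $\Gamma$-transforms of the derivatives of order at most $r$ of $k[\mathcal G]$. Then $k[G_r]$ is a $\Gamma$-stable Hopf subalgebra, and the coordinate ring of $\ker(G_{r+1}\to G_r)$ is generated by primitive elements.*

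*Proof.* Embed $\mathcal G$ in some $\mathrm{SL}_n$, with coordinates $g_{ab}$. The comultiplication sends $\delta^\alpha g_{ab}$ to
$$\sum_{c}\sum_{\beta\le\alpha}\binom\alpha\beta\,\delta^\beta g_{ac}\otimes\delta^{\alpha-\beta}g_{cb}.$$
Since the antipode commutes with the operators, this gives the first claim. On the kernel, $g$ is the identity matrix and its derivatives of orders $1,\dots,r$ vanish. So $\delta^\alpha g_{ab}$ and its transforms are primitive there when $|\alpha|=r+1$. ∎

## 3. The induction principle

Following [BW], call $k$ *strongly $G$-trivial* if, for every finite index subgroup $\Gamma'$, every torsor for $G$ viewed as a $\Pi\Gamma'$-algebraic group has a periodic point. Property (P2) says that this holds for all $G$. In particular, (P2) implies (P1).

**Proposition 3.1.** *Let $1\to N\to G\to H\to1$ be exact. If $k$ is strongly $N$-trivial and strongly $H$-trivial, then it is strongly $G$-trivial.*

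*Proof.* Let $X$ be a $G$-torsor with respect to $\Gamma'$. The $H$-torsor $X/N$ has a $\Gamma''$-point for some $\Gamma''\le\Gamma'$ of finite index. The fibre over this point is an $N$-torsor with respect to $\Gamma''$. It has a periodic point, which is also a periodic point of $X$. ∎

**Lemma 3.2.** *If $G$ is dense in $\mathcal G$ and $\mathcal N$ is a normal closed subgroup of $\mathcal G$, then there is an exact sequence $1\to N\to G\to H\to1$ with $N$ lying in $\mathcal N$ and $H$ dense in $\mathcal G/\mathcal N$.*

*Proof.* Let $k\{H\}$ be generated under the operators by $k[\mathcal G/\mathcal N]$, and let $N$ be the kernel of $G\to H$. The augmentation ideal of $k[\mathcal G/\mathcal N]$ vanishes on $N$. Hence $k[\mathcal G]\to k\{N\}$ factors through $k[\mathcal N]$. ∎

## 4. First observations on property (P3)

If $R\to R'$ is a ring map and $R'$ is flat as a right $R$-module, then injective left $R'$-modules are injective over $R$. It follows that (P3) passes to finite index subgroups of $\Gamma$. It also follows that (d) makes $k$ an injective $\mathbb Q\Gamma$-module.

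**Proposition 4.1.** *Property (P1) implies (P3).*

*Proof.* (a) Let $L/k$ be a finite Galois extension. On $k$-algebras with operators, the functor $R\mapsto\operatorname{Hom}_{k\text{-alg}}(L,R)$ is represented by $\bigotimes_{\gamma\in\Gamma}{}^\gamma L$. It is a torsor for the $\Pi\Gamma$-algebraic group attached to $\operatorname{Gal}(L/k)$. A periodic point gives a $k$-algebra map $L\to k$, so $L=k$.

(b) Let $V$ be a $(\mathcal D,\Delta)$-module of dimension $n$. Let $X(R)$ be the set of $k[\mathcal D,\Delta]$-linear maps $V\to R^n$ that induce isomorphisms $R\otimes V\to R^n$. If $X$ is nonempty, it is a torsor for the group of invertible matrices killed by $\mathcal D$ and fixed by $\Delta$. A periodic point then gives the required basis.

To see that $X$ is nonempty, choose a basis $D_1,\dots,D_s$ of a complement of $\mathcal D$ in $k\Pi$. The elements $\gamma D_1^{a_1}\cdots D_s^{a_s}$, with $\gamma$ running through coset representatives of $\Gamma/\Delta$, form a basis of $k[\Pi,\Gamma]$ as a right $k[\mathcal D,\Delta]$-module. So $V$ embeds in $\tilde V=k[\Pi,\Gamma]\otimes_{k[\mathcal D,\Delta]}V$. The $n$ inclusions of $V$ in the fraction field of $\operatorname{Sym}(\tilde V^n)$ define a point of $X$.

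(c) Take an extension as in Lemma 2.2. By (P1) it has a $\Gamma'$-equivariant retraction $r$, where $n=[\Gamma:\Gamma']$ is finite. The map $\prod_{\gamma\in\Gamma/\Gamma'}\gamma r\gamma^{-1}$ is $\Gamma$-equivariant and restricts to the $n$-th power on $C^\times$. Hence $\operatorname{Ext}^1_{\mathbb Z\Gamma}(M,C^\times)$ is torsion. Since $M$ has a resolution by finitely generated free modules, $\operatorname{Ext}^1_{\mathbb Q\Gamma}(M\otimes\mathbb Q,C^\times\otimes\mathbb Q)=0$. Now apply Baer's criterion.

(d) By Lemma 2.1 and (P1), an extension of a cyclic module by $k$ has a $k[\Pi,\Gamma']$-linear retraction. Its average over $\Gamma/\Gamma'$ is a $k[\Pi,\Gamma]$-linear retraction. Apply Baer's criterion again. ∎

**Remark 4.2.** The groups and torsors used for (b), (c) and (d) are defined by finitely many equations in $\mathrm{GL}_n$, $\mathbb G_m^n$ and $\mathbb G_a$, respectively.

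**Remark 4.3.** For $d=1$ and $m=0$, the conditions of Theorem 1.1 imply (P3). They force $\sigma$ to be bijective and give (b), by the elementary lemmas in [BW, Section 4]. Since $\mathbb Q\Gamma$ is a principal ideal domain, the proof of (c) above only needs torsors given by one multiplicative equation. Since proper quotients of $k[\Gamma]$ are finite-dimensional, (b) supplies the retractions needed for (d). Finally, [BW] allows $\sigma$ to be non-bijective on coordinate rings. This case reduces to ours by taking the direct limit along $\sigma$.

For $d=0$ and $m\ge2$, condition (d) does not follow from the others [CP]. We do not know whether it does for $m=0$ and $d\ge2$.

## 5. The proof of (P3)⇒(P2)

**In this section $k$ satisfies (P3).**

### 5.1. The proof for vector groups and for subgroups of $\mathbb G_m$

**Proposition 5.1.** *If $G$ is a vector group and $\Gamma'$ has finite index, every $G$-torsor with respect to $\Gamma'$ has a $\Gamma'$-point.*

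*Proof.* This follows from Lemma 2.1, because $k$ is injective over $k[\Pi,\Gamma']$. ∎

**Proposition 5.2.** *If $G$ lies in $\mathbb G_m$, then $k$ is strongly $G$-trivial.*

*Proof.* Let $y\in k\{G\}$ be the image of the coordinate. The primitive elements $\delta_j(y)/y$ define a quotient of $G$ that is a vector group. The coordinate ring of the kernel is spanned by the group $M$ generated by the $\gamma(y)$. The elements of $M$ are group-like and are killed by $\Pi$, so the kernel is $D(M)$. By Propositions 3.1 and 5.1 we may assume $G=D(M)$.

By Lemma 2.2, a torsor with respect to $\Gamma'$ is given by a class in $\operatorname{Ext}^1_{\mathbb Z\Gamma'}(M,C^\times)$. Since $C$ is algebraically closed, $C^\times/\mu=C^\times\otimes\mathbb Q$. By (c), the class therefore comes from $\operatorname{Ext}^1(M,\mu)=\varinjlim\operatorname{Ext}^1(M,\mu_n)$. So our extension is the pushout of an extension
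$$1\to\mu_n\to E_0\to M\to1.$$

A finitely generated module over a finitely generated commutative ring is residually finite. Hence $\mu_n$ embeds in a finite quotient module $\bar E_0$ of $E_0$. Extend the inclusion $\mu_n\subseteq\mu$ to a group homomorphism $\bar E_0\to\mu$. Some finite index subgroup $\Gamma''$ acts trivially on $\bar E_0$ and on its image. The resulting map $E_0\to C^\times$ is $\Gamma''$-equivariant and yields a retraction of the pushout. ∎

### 5.2. The proof for dense subgroups of simple groups

In this subsection $S$ is a finite non-abelian simple group or a simple algebraic group of adjoint type. Let $\mathcal U\supseteq k$ be a universal differentially closed field for $\Pi$; no action of $\Gamma$ on $\mathcal U$ is needed. Recall that $\Pi$-algebraic subgroups are determined by their $\mathcal U$-points, and that quotient maps are surjective on $\mathcal U$-points [Ko].

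We use Cassidy's theorem [Ca, Theorem 19]: *if $S$ is adjoint simple, with its split $\mathbb Q$-structure, then every Zariski dense $\Pi$-algebraic subgroup of $S(\mathcal U)$ is conjugate to $S(\mathcal U^{\mathcal D'})$ for a Lie subspace $\mathcal D'\subseteq\mathcal U\Pi$.* Connectedness need not be assumed, since $S(\mathcal U^{\mathcal D'})$ is its own normalizer. The field $\mathcal U^{\mathcal D'}$ is algebraically closed, so these subgroups are simple as abstract groups.

**Lemma 5.3.** *Let $\Delta\le\Gamma$, and let $H$ be a $\Pi\Delta$-algebraic group such that $k\{H\}$ is generated under $\Pi$ alone by a Hopf subalgebra $k[S]$. Then every $H$-torsor $Y$ has a $\Delta'$-point for some $\Delta'\le\Delta$ of finite index.*

*Proof.* If $S$ is finite, then $k\{H\}=k[S]$. So $Y$ consists of finitely many $k$-points, each commuting with $\Pi$, and $\Delta$ permutes them. We may therefore assume that $S$ is adjoint simple.

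*Step 1: the operators on $k[S]$.* By Lemma 2.3, applied without automorphisms, the kernel $N$ of the map of group schemes $H\to S$ is pro-unipotent. It is thus the largest normal pro-unipotent subgroup. Consequently $\Delta$ preserves $N$ and $k[S]$. Put
$$\mathcal D=\{D\in k\Pi: D(k[S])\subseteq k[S]\}.$$
The pair $(\mathcal D,\Delta)$ is admissible, and it acts on the coordinate ring of the $S$-torsor $Z=Y/N$.

*Step 2: for every $k$-$\Pi$-algebra $R$, the $\Pi$-points of $H$ in $R$ are the $k$-algebra maps $k[S]\to R$ that commute with $\mathcal D$.* These maps form a $\Pi$-algebraic group $H^\sharp\supseteq H$. By Cassidy's theorem there are a $\mathbb Q$-form $A$ of $\mathcal U[S]$ and a subspace $\mathcal D'$ such that
$$H(\mathcal U)=\{g\in S(\mathcal U):g(A)\subseteq\mathcal U^{\mathcal D'}\}.$$
Thus $\mathcal D'$ kills $A$ in $\mathcal U\{H\}$, and so preserves $\mathcal U[S]$. The conditions defining $\mathcal D$ are linear, so $\mathcal D'\subseteq\mathcal U\otimes\mathcal D$. Every $g\in H^\sharp(\mathcal U)$ therefore maps $A$ into $\mathcal U^{\mathcal D'}$. Hence $H^\sharp=H$.

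*Step 3: a point of $Z$.* The coalgebra $k[S]$ is the direct sum of the coefficient spaces $W_\lambda$ of the irreducible representations. There are only finitely many of each dimension, and $\Delta$ permutes them. For $D\in\mathcal D$ and $f\in W_\lambda$, the comultiplication maps $Df$ into $W_\lambda\otimes k[S]+k[S]\otimes W_\lambda$. This forces $Df\in W_\lambda$.

Let $W$ be the sum of the $W_\lambda$ of dimension at most $n$, with $n$ so large that $W$ generates $k[S]$. Put $V=\rho^{-1}(k[Z]\otimes W)$. Under any trivialization of the algebraic torsor $Z$, the space $V$ becomes $W$. So $V$ is a $(\mathcal D,\Delta)$-module that generates $k[Z]$.

By (b), $V$ has a basis $f_1,\dots,f_s$ that is killed by $\mathcal D$ and fixed by a finite index subgroup $\Delta_1$. Let $C'\subseteq k$ be the field of elements with these two properties. By the usual shortest relation argument, invariant elements that are linearly independent over $C'$ remain so over $k$. Hence $k[Z]=k\otimes_{C'}C'[f_1,\dots,f_s]$.

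Choose a $C'$-algebra map from $C'[f_1,\dots,f_s]$ to the algebraic closure of $C'$ in $k$. Its values are killed by $\mathcal D$ and fixed by some $\Delta'\le\Delta_1$ of finite index. This gives a point $z\colon k[Z]\to k$ commuting with $\mathcal D$ and $\Delta'$.

*Step 4: lifting $z$.* Let $y$ be the tautological point of $Y$ in $R=k\{Y\}$, with image $\bar y\in Z(R)$. Write $z=\bar yg$ with $g\in S(R)$. Since $z$ and $\bar y$ commute with $\mathcal D$, so does $g$. By Step 2, $yg$ is a $\Pi$-point of $Y$ in $R$ that lifts $z$.

Such a lift is unique over every $k$-$\Pi$-algebra, because $H\to S$ is injective on $\Pi$-points. Uniqueness over $R\otimes R$ shows that the lift takes values in $k$. Uniqueness over $k$ shows that it commutes with $\Delta'$. ∎

**Proposition 5.4.** *If $G$ is dense in $S$, then $k$ is strongly $G$-trivial.*

*Proof.* Let $B\subseteq k\{G\}$ be generated by $k[S]$ under $\Pi$, and put $\Delta=\{\gamma:\gamma B=B\}$. For $i=\gamma\Delta\in\Gamma/\Delta$ let $H_i=\operatorname{Spec}\gamma B$. Each $H_i(\mathcal U)$ is a non-abelian simple group.

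Consider the image of $G$ in the product of finitely many distinct $H_i$. Its group of $\mathcal U$-points surjects onto each $H_i(\mathcal U)$. The kernels are distinct, because the Hopf subalgebras are distinct. By Goursat's lemma, the image is the whole product. Hence $G=\prod_iH_i$.

A torsor with respect to $\Gamma'$ decomposes accordingly as $X=\prod_iX_i$. The group $\Gamma'$ permutes the factors with finitely many orbits, and every stabilizer equals $\Delta\cap\Gamma'$. By Lemma 5.3 there is a finite index subgroup $\Delta'\le\Delta\cap\Gamma'$ such that every $X_i$ has a $\Delta'$-point.

Choose $\Gamma''\le\Gamma'$ of finite index with $\Gamma''\cap\Delta\subseteq\Delta'$. Pick a $\Delta'$-point in one factor of each $\Gamma''$-orbit and transport it to the other factors of that orbit. The result is a $\Gamma''$-point of $X$. ∎

### 5.3. Conclusion

*Proof of Theorem 1.2.* It remains to show that $k$ is strongly $G$-trivial whenever $G$ lies in an algebraic group $\mathcal G$. By Noetherian induction, assume this for all proper closed subgroups of $\mathcal G$. We may then assume that $G$ is dense in $\mathcal G\neq1$.

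There is a proper normal closed subgroup $\mathcal N$ such that $\mathcal G/\mathcal N$ is $\mathbb G_a$, a subgroup of $\mathbb G_m$, or a group $S$ as in Section 5.2. Take the sequence of Lemma 3.2. The induction hypothesis applies to $N$, and one of Propositions 5.1, 5.2 and 5.4 applies to $H$. Proposition 3.1 completes the proof. ∎

## 6. Torsors over Hahn fields

**Until Section 6.5 we assume $m=0$.**

### 6.1. Two obstructions

Let $\Gamma=\langle\sigma,\tau\rangle$. The first example is in the spirit of Bentsen's examples [Be].

**Example 6.1.** *A torsor for a connected group may have no $\Gamma$-point in any algebraically closed field.* The ideal $M=(2,\sigma-1,\tau-1)\subseteq\mathbb Z\Gamma$ is torsion-free, so $D(M)$ is connected. The Koszul complex presents $M$ by three relations with one syzygy, whose coefficients lie in $M$. We may therefore assign the values $1,1,-1$ to the relations. This gives the torsor
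$$\sigma(y)=u^2y,\qquad\tau(y)=w^2y,\qquad\sigma(w)u=-\tau(u)w$$
in $\mathbb G_m^3$. If $z^2=y$ in a $\Gamma$-field, then $\sigma(z)=\pm uz$ and $\tau(z)=\pm wz$. Now $\sigma\tau(z)=\tau\sigma(z)$ contradicts the third equation.

**Example 6.2.** *An algebraically closed $\Gamma$-field may have no extension satisfying (P1).* On $\mathbb C((x^{\mathbb Q}))$ let $\sigma(x^r)=e^{2\pi ir}x^r$ and $\tau=\mathrm{id}$. The equations $\sigma(y)=y$ and $\tau(y)=xy$ define a torsor in $\mathbb G_m$. A periodic point in an algebraically closed extension gives $y\ne0$ and $n\ge1$ with $\sigma^n(y)=y$ and $\tau^n(y)=x^ny$.

If $z^N=y$, then $\sigma^n(z)=\zeta z$ and $\tau^n(z)=\zeta'x^{n/N}z$ with $\zeta,\zeta'\in\mu$. Since $\sigma^n$ and $\tau^n$ commute, $e^{2\pi in^2/N}=1$. This is false for $N>n^2$.

### 6.2. Linear systems over spherically complete fields

For a valued field $(K,v)$ we write $\mathcal O$, $\mathfrak m$ and $\bar K$ for the valuation ring, its maximal ideal and the residue field. The field is *spherically complete* if every chain of closed balls has nonempty intersection. Hahn fields are spherically complete. They are algebraically closed if the coefficient field is algebraically closed and the value group is divisible.

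The next lemma is a form of the ultrametric fixed point theorem [PC].

**Lemma 6.3.** *Let $K$ be spherically complete, let $Y\subseteq K$ be nonempty, and let $s\colon Y\to vK$ be a map. Put $B_y=\{y':v(y'-y)\ge s(y)\}$. Suppose that $B_y\subseteq Y$ and $s\ge s(y)$ on $B_y$, for every $y\in Y$. Then $s$ is constant on some $B_y$.*

*Proof.* We have $B_{y'}\subseteq B_y$ for $y'\in B_y$. Take $y$ in the intersection of a maximal chain of these balls. If $s(y')>s(y)$ for some $y'\in B_y$, then $B_{y'}$ extends the chain, a contradiction. ∎

Fix a differentially closed field $U$ with commuting derivations $\partial_1,\dots,\partial_d$. For $\gamma=\prod\sigma_i^{n_i}$ put $\partial_\gamma=\sum n_i\partial_i$. Define the $\Gamma$-field
$$F_0=U((\varepsilon^{\mathbb Q})),\qquad\gamma=\exp(\varepsilon\partial_\gamma),$$
where $\partial_\gamma$ acts on coefficients and $v(\varepsilon)=1$.

A *test pair* $(\Lambda,\tau)$ consists of a subgroup $\Lambda\le\Gamma$ and an element $\tau\in\Gamma$ of infinite order modulo $\Lambda$. Let $U^\Lambda$ be the common kernel of the $\partial_\lambda$ with $\lambda\in\Lambda$. It is algebraically closed. Since $\gamma-1$ is $\varepsilon\partial_\gamma$ times an invertible operator, $F_0^\Lambda=U^\Lambda((\varepsilon^{\mathbb Q}))$.

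**Lemma 6.4.** *The field $U$ is an injective $U[\partial_1,\dots,\partial_d]$-module. For a test pair $(\Lambda,\tau)$, every $L\in U^\Lambda[\partial_\tau]$ of positive order is surjective on $U^\Lambda$ and has nonzero kernel there.*

*Proof.* Every finitely generated differential domain over $U$ has a differential $U$-point. Let $N$ be a finitely generated $U[\partial]$-module. Apply this fact to $\operatorname{Sym}(E)/(1_E-1)$ for an extension $E$ of $N$ by $U$, and to $\operatorname{Sym}(N)[1/f]$ for $0\ne f\in N$. It follows that $\operatorname{Hom}(-,U)$ is exact and faithful on finitely generated modules.

For a $U^\Lambda[\partial_\tau]$-module $N$ we have
$$\operatorname{Hom}(N,U^\Lambda)=\operatorname{Hom}\bigl(U[\partial]\otimes_{U[\partial_\Lambda,\partial_\tau]}(U\otimes_{U^\Lambda}N),\,U\bigr),$$
where the $\partial_\lambda$ kill $N$. Both tensor functors are exact and faithful. Apply this to the presentation of $U^\Lambda[\partial_\tau]/U^\Lambda[\partial_\tau]L$. ∎

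We now prove a Hensel lemma for overdetermined linear systems. The action of $\Gamma$ on the value group need not be trivial.

**Proposition 6.5.** *Let $K$ be a spherically complete valued field on which $\Gamma$ acts, preserving $\mathcal O$. Suppose that*

1. *$\bar K$ is an injective $\bar K[\Gamma]$-module, or*
2. *$K=F_0$.*

*Then $K$ is an injective $K[\Gamma]$-module.*

*Proof.* Put $\theta_i=\sigma_i$ in the first case and $\theta_i=(\sigma_i-1)/\varepsilon$ in the second. The ring $K[\Gamma]$ is an Ore localization of $P=K[\theta_1,\dots,\theta_d]$. So $K$ is injective over one of these rings if and only if it is injective over the other.

The subring $P^\circ=\mathcal O[\theta]$ acts on $\mathcal O$. Its reduction $\bar P=P^\circ/\mathfrak mP^\circ$ is $\bar K[\sigma_1,\dots,\sigma_d]$ or $U[\partial]$, respectively. In both cases $\bar K$ is an injective $\bar P$-module.

*Step 1: weights.* For $a\in vK$ and $L=\sum c_\alpha\theta^\alpha\neq0$, put
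$$w_a(L)=\min_\alpha\bigl(v(c_\alpha)+\sigma^\alpha a\bigr).$$
Let $e_a(L)$ be the lexicographically largest $\alpha$ attaining the minimum. Choose $t_a\in K$ of value $a$, taking $t_a=\varepsilon^a$ in the second case. Then $w_a(L)=w_0(Lt_a)$ and $e_a(L)=e_0(Lt_a)$, with products taken in $P$. The following hold.

- (W1) If $v(y)\ge a$, then $v(L(y))\ge w_a(L)$.
- (W2) For $c\in K^\times$, we have $w_a(c\theta^\beta L)=v(c)+\sigma^\beta w_a(L)$ and $e_a(c\theta^\beta L)=\beta+e_a(L)$.
- (W3) If the $e_a(L_j)$ are distinct, then $w_a(\sum L_j)=\min w_a(L_j)$.
- (W4) The map $a\mapsto w_a(L)$ is an increasing bijection of $vK$.

For (W2) in the second case, use $\theta_ic=\sigma_i(c)\theta_i+\theta_i(c)$ and $v(\theta_i(c))\ge v(c)$. For (W4), note that a minimum of finitely many increasing bijections has the maximum of their inverses as its inverse.

*Step 2: a basis that works for all $a$.* Let $J\subseteq P$ be a left ideal and let $J_n$ be its subspace of operators of degree at most $n$. Put $E_n(a)=\{e_a(L):0\ne L\in J_n\}$.

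The module $J_nt_a\cap P^\circ$ is a direct summand of the finite free $\mathcal O$-module of operators of degree at most $n$. Its reduction thus has dimension $\dim J_n$. Consequently $|E_n(a)|=\dim J_n$.

By (W2), the vectors $(\alpha,n-|\alpha|)$ with $n\ge0$ and $\alpha\in E_n(a)$ are the exponents of a monomial ideal in $d+1$ variables. Its Hilbert function does not depend on $a$. Distinct ideals with the same Hilbert function are incomparable, and every antichain of monomial ideals is finite [Ma]. So only finitely many ideals occur as $a$ varies.

The projection of $J_n$ onto the coordinates in $E_n(a)$ is injective, hence bijective. For each minimal generator $(\alpha,n-|\alpha|)$ of the monomial ideal, there is therefore a unique element
$$\theta^\alpha+\sum_{\beta\notin E_n(a)}c_\beta\theta^\beta\in J_n.$$
It depends only on the monomial ideal and the generator, and its exponent $e_a$ must be $\alpha$. Let $\mathcal B$ be the finite set of all these elements, for all ideals that occur. By (W2), for every $a$ and $n$ the space $J_n$ has a basis of elements $\theta^\beta L$, with $L\in\mathcal B$, whose exponents $e_a$ are distinct.

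*Step 3: approximation.* Let $\varphi\colon J\to K$ be $P$-linear. For $y\in K$ put $\psi_y(L)=\varphi(L)-L(y)$. By Baer's criterion we must show that some $\psi_y$ is zero. Suppose none is. Consider the condition
$$v(\psi_y(L))\ge w_a(L)\quad\text{for all }L\in J.\tag{6.1}$$
By Step 2 and (W1)–(W3), it suffices to check it for $L\in\mathcal B$. By (W4) there is thus a largest $a$ satisfying (6.1). Call it $s(y)$. By (W1), $s(y+h)\ge s(y)$ whenever $v(h)\ge s(y)$.

Let $a=s(y)$. By (6.1), the map $Lt_a\mapsto\psi_y(L)$ induces a $\bar P$-linear map to $\bar K$ from the image of $Jt_a\cap P^\circ$ in $\bar P$. Since $\bar K$ is injective, this map is evaluation at the residue of some $z\in\mathcal O$. Scaling $L$, we obtain
$$v\bigl(\psi_{y+t_az}(L)\bigr)>w_a(L)\quad\text{for all }0\neq L\in J.$$
As $\mathcal B$ is finite, $s(y+t_az)>s(y)$. This contradicts Lemma 6.3. ∎

### 6.3. The first Hahn field

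Call a $\Gamma$-field $F$ *prepared* if it is algebraically closed, is injective over $F[\Gamma]$, and has the following property. For every test pair $(\Lambda,\tau)$, every operator in $F^\Lambda[\tau]$ of positive degree is surjective on $F^\Lambda$ and has a right factor of degree one.

**Proposition 6.6.** *The field $F_0$ is prepared.*

*Proof.* By Proposition 6.5, only the last property remains. Put $K=F_0^\Lambda$ and $\theta=(\tau-1)/\varepsilon$. The operator $\theta$ commutes with all $\varepsilon^a$ and induces $\partial_\tau$ on $\bar K=U^\Lambda$.

*Step 1: solving equations.* Let $L\in\mathcal O[\theta]$ have nonzero reduction $\bar L$, and let $b,y_0\in K$. We claim that $L(y)=b$ has a solution with $v(y-y_0)\ge v(L(y_0)-b)$. Otherwise let $Y$ be this ball and put $s(y)=v(L(y)-b)$. The hypotheses of Lemma 6.3 hold. But $\bar L$ is surjective by Lemma 6.4, so a correction $\varepsilon^{s(y)}z$ with $z\in U^\Lambda$ increases $s$. This contradiction proves the claim, and with it the surjectivity.

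If $\bar L$ has positive order, take $b=0$ and let $y_0\in U^\Lambda$ be a nonzero solution of $\bar L$. We obtain $y\neq0$ with $L(y)=0$. Then $\tau-\tau(y)/y$ is a right factor of $L$.

*Step 2: twisting.* Let $L=\sum c_i\tau^i$ have positive degree. We may assume $c_0\ne0$. For $\lambda\in K^\times$, let $L_\lambda$ be the image of $L$ under the automorphism $\tau\mapsto\lambda\tau$ of $K[\tau]$. It suffices to find a right factor of degree one of some $L_\lambda$.

For $Q=\sum q_i\tau^i$, write $Q[X]=\sum q_iX^i\in K[X]$. Let $r(\lambda)$ be the maximum of $v(x-1)$ over the roots $x$ of $L_\lambda[X]$. Suppose that $r(\lambda)\ge1$. Then $L_\lambda[1+\varepsilon X]$ has a root in $\mathcal O$. Its coefficients are those of $L_\lambda$ as a polynomial in $\theta$. After scaling, $L_\lambda$ therefore has a reduction of positive order, and Step 1 applies.

*Step 3: finding $\lambda$ with $r(\lambda)\ge1$.* Suppose there is none. For $0\le r<1$, let $v_r\bigl(\sum b_j(X-1)^j\bigr)=\min(v(b_j)+jr)$ be the Gauss valuation. We claim that for $Q\ne0$ and $x\in\mathcal O^\times$ with $v(x-1)\ge r$,
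$$v_r\bigl(Q_x[X]-Q[xX]\bigr)>v_r(Q[X])=v_r(Q[xX]).\tag{6.2}$$
Let $Q^\tau$ be obtained by applying $\tau$ to the coefficients of $Q$. Then
$$\bigl((x\tau-1)Q\bigr)[X]=(xX-1)\,Q[X]+xX\,(Q^\tau-Q)[X].$$
Here $v_r(xX-1)=r$, while the last term has value at least $v_r(Q[X])+1$. Induction on $j$ gives (6.2) for $Q=(\tau-1)^j$, and linearity gives it in general. By Newton polygons, $Q_x[X]$ and $Q[xX]$ have equally many roots with $v(X-1)\ge r$, and equally many with $v(X-1)>r$.

Put $Y=\{\lambda:r(\lambda)>0\}$. If $\lambda$ is a root of $L[X]$, then $L[\lambda X]$ vanishes at $1$, and its coefficients differ from those of $L_\lambda[X]$ by factors in $1+\mathfrak m$. So $\lambda\in Y$, and $Y$ is nonempty.

For $\lambda\in Y$, apply (6.2) with $Q=L_\lambda$ and $r=r(\lambda)$. We find $r(\lambda x)\ge r(\lambda)$ whenever $v(x-1)\ge r(\lambda)$. The inequality is strict if such an $x$ is a root of $L_\lambda[X]$. This contradicts Lemma 6.3 for $s(\lambda)=v(\lambda)+r(\lambda)$. ∎

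Let $I\subseteq\mathbb Q\Gamma$ be the augmentation ideal. A module is *unipotent* if each of its elements is killed by a power of $I$. Since $\mathbb Q\Gamma$ is commutative and Noetherian, injective hulls of unipotent modules are unipotent.

A *monomial hull* of an algebraically closed $\Gamma$-field $F$ is a $\mathbb Z\Gamma$-module $T=\mu\times W\supseteq F^\times$ such that $\Gamma$ acts trivially on $\mu$, the factor $W$ is an injective $\mathbb Q\Gamma$-module, and $T/F^\times$ is unipotent.

**Lemma 6.7.** *The field $F_0$ has a monomial hull.*

*Proof.* The leading coefficient is a $\Gamma$-invariant homomorphism $F_0^\times\to U^\times$. Compose it with a retraction $U^\times\to\mu$ and let $W_0$ be the kernel. Then $F_0^\times=\mu\times W_0$, and $W_0$ is a $\mathbb Q\Gamma$-module containing $1+\mathfrak m$. The action on $W_0/(1+\mathfrak m)$ is trivial. Let $W_1$ be the injective hull of this quotient.

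Since $F_0$ is injective over $\mathbb Q\Gamma$, the isomorphism $\log\colon1+\mathfrak m\to\mathfrak m$ extends to a $\mathbb Q\Gamma$-linear map $W_0\to F_0$. We obtain an embedding of $W_0$ in the injective module $W=F_0\oplus W_1$. The cokernel is a quotient of $(F_0/\mathfrak m)\oplus W_1$. This is unipotent, because each $\gamma-1$ raises values by at least $1$. ∎

### 6.4. The second Hahn field

Let $T=\mu\times W$ be a monomial hull of $F$, and write $A=T/F^\times$ additively. It is a $\mathbb Q$-vector space. Let $A_n$ be the submodule killed by $I^n$, and choose a group ordering on each $A_n/A_{n-1}$. Declare $a\in A_n\setminus A_{n-1}$ positive if its class is positive. This ordering of $A$ is $\Gamma$-invariant and satisfies
$$\gamma a+\gamma'a>\gamma''a\qquad(a>0;\ \gamma,\gamma',\gamma''\in\Gamma).\tag{6.3}$$

As $F^\times$ is divisible, we can write $T=F^\times\times t^A$ as a group, though not necessarily as a module. Let $F((T))$ be the Hahn field $F((t^A))$, with $\Gamma$ acting on each term through its action on $T$.

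**Theorem 6.8.** *If $F$ is prepared and $T$ is a monomial hull, then $F'=F((T))$ is prepared and satisfies (P3). Moreover, $F'^\times=\mu\times W'$ with $W'$ an injective $\mathbb Q\Gamma$-module.*

*Proof. Step 1: conditions (a), (c) and (d).* The field $F'$ is algebraically closed, and it satisfies (d) by Proposition 6.5. In particular, it is injective over $\mathbb Q\Gamma$. So is its direct summand $\mathfrak m$, the set of series with positive support. Leading terms give $F'^\times=T\times(1+\mathfrak m)$, and $\log$ identifies $1+\mathfrak m$ with $\mathfrak m$ equivariantly. Thus $W'=W\times(1+\mathfrak m)$ is injective, which gives (c).

*Step 2: the fixed fields.* Let $(\Lambda,\tau)$ be a test pair and put $K=F'^\Lambda$. A well-ordered set has no nontrivial order automorphism. So an element of $\Lambda$ that fixes a series fixes each of its terms. Hence $K$ consists of all series with terms in $T^\Lambda$. It is spherically complete, with residue field $F^\Lambda$.

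Over the principal ideal domain $F^\Lambda[\tau^{\pm1}]$, injectivity of $F^\Lambda$ means that all nonzero operators are surjective. By Proposition 6.5 for the group $\langle\tau\rangle$, all nonzero operators in $K[\tau]$ are then surjective on $K$.

The module $W'^\Lambda$ is injective over $\mathbb Q[\Gamma/\Lambda]$, in which a nonzero polynomial $p(\tau)$ is not a zero divisor. So $p(\tau)$ is surjective on $W'^\Lambda$. Since $K^\times=\mu\times W'^\Lambda$, it is also surjective on $vK$.

*Step 3: a Newton polygon.* We look for a right factor of degree one of $L=\sum_{i=0}^nc_i\tau^i\in K[\tau]$, where $n\ge1$ and $c_n\ne0$. We may assume $c_0\neq0$. By Step 2, $N_i=1+\tau+\dots+\tau^{i-1}$ is an increasing bijection of $vK$. Put
$$b=\max_{i\ge1,\ c_i\ne0}N_i^{-1}\bigl(v(c_0)-v(c_i)\bigr),$$
and choose $f\in K^\times$ with $(\tau-1)v(f)=b$. Replace $L$ by $(c_0f)^{-1}Lf$. This does not affect the existence of a right factor of degree one. Now $L\in\mathcal O[\tau]$, $c_0=1$, and $\bar L$ has some degree $r\ge1$.

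The operator $\tau-u$ is a right factor of $L$ exactly when
$$R(u):=\sum_ic_i\,u\,\tau(u)\cdots\tau^{i-1}(u)=0.$$
Since $F$ is prepared, the reduced equation has a solution $\bar u\in F^\Lambda$. It is nonzero because $c_0=1$.

*Step 4: lifting $\bar u$.* Let $Y\subseteq\mathcal O$ be the residue class $\bar u$, and suppose that $R$ has no zero in $Y$. For $u\in Y$ write
$$R(u+h)=R(u)+D_u(h)+Q_u(h).$$
Here $D_u\in\mathcal O[\tau]$, and $Q_u$ is a polynomial over $\mathcal O$ in $h,\tau(h),\dots$ whose terms have degree at least two. The coefficient of $\tau^{r-1}$ in $D_u$ has residue $\bar c_r\prod_{j<r-1}\tau^j(\bar u)\ne0$. In the notation of Proposition 6.5, $w_0(D_u)=0$.

By (W4) there is a unique $a=s(u)>0$ with $w_a(D_u)=v(R(u))$. This common value $e$ is at most $\tau^{r-1}a$. For $v(h)\ge a$, inequality (6.3) gives
$$v(Q_u(h))>e\qquad\text{and}\qquad w_a(D_{u+h}-D_u)>e.$$
Hence $w_a(D_{u+h})=e\le v(R(u+h))$, so $s(u+h)\ge a$.

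Choose $f,c\in K$ of values $a$ and $e$. The operator $c^{-1}D_uf$ has nonzero reduction, which is surjective on $F^\Lambda$. So there is $h\in f\mathcal O$ with $v(R(u)+D_u(h))>e$. For this $h$ we get $s(u+h)>a$, contradicting Lemma 6.3. Thus $F'$ is prepared.

*Step 5: condition (b).* First let $V$ be a finite-dimensional $K$-space with a bijective $\tau$-semilinear operator. By Steps 3 and 4, simple $K[\tau]$-modules have dimension one. So $\tau$ is triangular in a suitable basis. Since $\tau-1$ is surjective on $W'^\Lambda$, we can rescale the basis so that the diagonal entries lie in $\mu$. Then some power $\tau^n$ is unitriangular. Since $\tau^n-1$ is surjective on $K$, we can correct the basis vectors one after another so that $\tau^n$ fixes them.

Now let $V$ be a finite-dimensional semilinear representation over $F'$ of a subgroup $\Delta$ with basis $\tau_1,\dots,\tau_s$. Suppose that $V$ has a basis fixed by $\Lambda=\langle\tau_1^{n_1},\dots,\tau_{j-1}^{n_{j-1}}\rangle$. Then $V^\Lambda$ is an $F'^\Lambda$-form of $V$ that is stable under $\tau_j$. The previous paragraph gives a basis of $V^\Lambda$ fixed by a power of $\tau_j$. Induction on $j$ proves (b). ∎

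By Proposition 6.6, Lemma 6.7 and Theorems 6.8 and 1.2, the field $K_1=F_0((T))$ satisfies (P1) for $m=0$.

**Remark 6.9.** Let $d=1$ and $\zeta\in\mu$. If $\sigma^n(y)=\zeta^ny$ with $y\in K_1^\times$, then projecting to $\mu$ gives $\zeta^n=1$. So no single power of $\sigma$ trivializes all the torsors $\sigma(y)=\zeta y$. Hence (P1) is strictly weaker than its uniform variant (P1$^u$) in [BW].

### 6.5. Adding the derivations

*Proof of Theorem 1.3.* Let $m$ be arbitrary. Let $A$ be the injective hull of the trivial $\mathbb Q\Gamma$-module $\mathbb Q^m=\bigoplus\mathbb Qe_j$. Order it as in Section 6.4, with all $e_j>0$. Since $K_1$ is injective over $\mathbb Q\Gamma$, the coordinate functions on $\mathbb Q^m$ extend to $\mathbb Q\Gamma$-linear maps $\iota_j\colon A\to K_1$.

Define inductively $K_{n+1}=K_n((t^A))$, using the monomial hull $K_n^\times\times A$. By Theorem 6.8, every $K_n$ satisfies (P3) as a $\Gamma$-field. Let $\Pi$ act as zero on $K_1$, and extend it from $K_n$ to $K_{n+1}$ by
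$$\delta_j\Bigl(\sum c_at^a\Bigr)=\sum\delta_j(c_a)t^a+\sum\iota_j(a)\,c_a\,t^{a-e_j}.$$
These are derivations. They commute with $\Gamma$ because $\iota_j$ is equivariant and $e_j$ is fixed. They commute with each other because $\Pi$ kills $K_1$ and $\iota_i(e_j)=0$ for $i\neq j$. With $t_j=t^{e_j}$, the field $K_{n+1}$ contains $K_n[[t_1,\dots,t_m]]$. On this ring $\delta_j$ is the sum of its action on coefficients and $\partial/\partial t_j$.

We claim that every torsor $X$ for a $\Pi\Gamma$-algebraic group $G$ over $K_n$ has a periodic point over $K_{n+1}$. Let $G_r$ be as in Lemma 2.3, and let $X_r$ be the corresponding quotient of $X$. Forget the derivations for the moment. By Theorem 1.2 for the $\Gamma$-field $K_n$, the torsor $X_0$ has a $\Gamma'$-point for some $\Gamma'$ of finite index. By Lemma 2.3 and Proposition 5.1, this point lifts successively to all $X_r$, with the same $\Gamma'$. We obtain a $\Gamma'$-equivariant $K_n$-algebra map $x\colon K_n\{X\}\to K_n$.

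Now form the twisted Taylor expansion [LT]
$$\hat x=\exp\Bigl(-\sum t_j\delta_j\Bigr)\circ x\circ\exp\Bigl(\sum t_j\delta_j\Bigr)\colon\ K_n\{X\}\to K_n[[t_1,\dots,t_m]],$$
where $x$ and the $\delta_j$ act on coefficients. This is a $\Gamma'$-equivariant $K_n$-algebra map. Differentiating with respect to $t_j$ gives $(\delta_j+\partial/\partial t_j)\circ\hat x=\hat x\circ\delta_j$. So $\hat x$ is a periodic point over $K_{n+1}$, as claimed.

The field $K=\bigcup K_n$ is algebraically closed. By Remark 4.2, each torsor over $K$ used for (b), (c) and (d) in Proposition 4.1 is defined over some $K_n$, and so has a periodic point over $K$. Hence $K$ satisfies (P3), and therefore (P1).

Finally, choose $U$ with $C_0$ among its constants. Take $u_i\in U$ with $\partial_iu_i=1$ and $\partial_ju_i=0$ for $j\ne i$. The elements $x_i=u_i/\varepsilon\in K_1$ and $t_j\in K_2$ generate the required rational function field. ∎

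## 7. Torsors for connected groups

**In this section $m=0$, and $k$ need not be algebraically closed.** In fact, Example 6.1 shows that for $d\ge2$ a field satisfying the conditions of Theorem 1.4 is never algebraically closed.

We use Steinberg's theorem that, over a perfect field, every torsor for a quasi-split semisimple group comes from a maximal torus [St, Theorem 11.1]. In particular, if all torsors for tori are trivial, then all semisimple groups are quasi-split.

*Proof of Theorem 1.4.* Condition 1 is clearly necessary. So is condition 2, because the group used in part (b) of Proposition 4.1 is now a product of copies of $\mathrm{GL}_n$ indexed by $\Gamma/\Delta$. Assume conversely that both conditions hold.

*Step 1: solvable groups.* Let $G$ be connected and lie in a connected solvable group $\mathcal G$. Take a normal series of $\mathcal G$ whose first quotient is a torus and whose other quotients are vector groups. Intersecting it with $G$ gives a normal series of $G$. The first quotient is connected and commutative. The others are vector groups, and so are connected as well. By condition 1, the argument of Proposition 3.1 shows that every $G$-torsor is trivial, without shrinking $\Gamma$.

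*Step 2: every adjoint semisimple $k$-group $S$ with a semilinear action of a subgroup $\Delta\le\Gamma$ has a $\Delta$-stable Borel subgroup over $k$.* Put $C'=k^\Delta$. If $Z$ is a torsor for a $C'$-torus $T$, then $R\mapsto Z(R^\Delta)$ is a torsor for the $\Gamma$-algebraic group $R\mapsto T(R^\Delta)$. As a scheme, this group is a product of tori indexed by $\Gamma/\Delta$. So $Z(C')\ne\emptyset$ by condition 1. Hence all semisimple $C'$-groups are quasi-split.

By condition 2, $\operatorname{Lie}S=k\otimes_{C'}(\operatorname{Lie}S)^\Delta$. A Borel subalgebra of $(\operatorname{Lie}S)^\Delta$ gives the required subgroup.

*Step 3: the general case.* Let $G$ be connected and dense in $\mathcal G$, and let $X$ be a $G$-torsor. Let $\mathcal N$ be the largest solvable normal subgroup of $\mathcal G$, and take $1\to N\to G\to H\to1$ from Lemma 3.2.

For a finite set $\Sigma\subseteq\Gamma$ containing $1$, let $G_\Sigma$ and $H_\Sigma$ be the images of $G$ in $\prod_{\gamma\in\Sigma}{}^\gamma\mathcal G$ and $\prod_{\gamma\in\Sigma}{}^\gamma(\mathcal G/\mathcal N)$. They are connected, and $G_\Sigma\to H_\Sigma$ has solvable kernel. The group $H_\Sigma$ surjects onto each factor, so it has no nontrivial solvable normal subgroup. It is therefore adjoint semisimple. Hence $H=\varprojlim H_\Sigma$ is a product of $k$-simple adjoint groups $H_i$, which $\Gamma$ permutes. Accordingly, $X/N=\prod X_i$.

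By Step 2 we can choose Borel subgroups $B_i\le H_i$ and $B_i'\le\operatorname{Aut}_{H_i}(X_i)$ in such a way that $\Gamma$ permutes them. The points $x\in X_i$ with $B_i'x=xB_i$ form a $B_i$-torsor $Y_i$. The preimage $Y\subseteq X$ of $\prod Y_i$ is a $\Gamma$-stable torsor for the preimage $B\le G$ of $\prod B_i$.

The preimage in $G_\Sigma$ of a Borel subgroup of $H_\Sigma$ is a Borel subgroup. So $B$ is a limit of Borel subgroups of the $G_\Sigma$. It is therefore connected and lies in a connected solvable group. By Step 1, $Y$ has a $\Gamma$-point, and hence so does $X$. ∎
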